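\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\mrg}{\mathsf{merge}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Short Subcubic Certificates for CFL Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All known algorithms for context-free language (CFL) reachability on
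$n$-vertex graphs take cubic time, up to logarithmic factors.
Chistikov, Majumdar, and Schepper proved that the answer can be
\emph{checked} in truly subcubic time, given a certificate of quadratic size.
We show that the exponent of the size can be brought arbitrarily close to~$1$.
For every $0<\alpha\le 0.45$, both positive and negative instances have
certificates of $\Ot(n^{1+\alpha})$ bits that a deterministic checker verifies
in time $n^{3-\alpha/3+o(1)}$.
For negative instances, truly subquadratic size is also compatible with
checking time $O(n^{\omega+\eps})$, for every $\eps>0$.

With no certificate at all, we solve the problem deterministically in time
$n^3/2^{\Omega(\sqrt{\log n})}$, which saves more than any power of $\log n$.
The same bounds hold for pushdown emptiness and 2NPDA recognition.
We do not obtain a truly subcubic algorithm. We prove that our approach cannot
improve the exponent $3-\alpha/3$ beyond $3-\alpha$ without a polynomial speedup
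for Boolean matrix--vector data structures.
\end{abstract}

\section{Introduction}

In the CFL reachability problem, a context-free language is fixed, and the input
is an edge-labelled directed graph on $n$ vertices with two distinguished
vertices $s$ and $t$. The question is whether the labels along some walk from
$s$ to $t$ spell a word of the language. The problem underlies interprocedural
program analysis and the evaluation of recursive queries~\cite{RHS95,Yan90}.
Saturation solves it in time $O(n^3)$, and the absence of a \emph{truly subcubic}
algorithm, one with running time $O(n^{3-\eps})$, is known as the cubic
bottleneck~\cite{HM97}. Rytter~\cite{Ryt85} and Chaudhuri~\cite{Cha08} save a
factor of $\log n$. The best bound we know of is Majumdar's recent
$O(n^3(\log\log n)^2/\log^2 n)$~\cite{Maj26}.

Chistikov, Majumdar, and Schepper~\cite{CMS22} showed that \emph{checking} an
answer is truly subcubic. They certify a positive instance by a compressed walk,
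checked in time $O(n^2)$, and a negative instance by an inductive invariant,
checked in time $O(n^\omega)$, where $\omega$ is the matrix multiplication
exponent. Both certificates have about $n^2$ bits: in effect, the checker is
handed the output of the saturation. In this paper, we ask how much of this help
is needed.

Our main result is that \textbf{$n^{1+\alpha}$ bits suffice for truly subcubic
checking, for every $\alpha>0$}. More precisely, we prove the following bounds,
all with deterministic checkers.
\begin{itemize}
\item
For $0<\alpha\le0.45$, every instance, positive or negative, has a certificate of
$\Ot(n^{1+\alpha})$ bits that is checked in time $n^{3-\alpha/3+o(1)}$
(Theorem~\ref{th:main}). From it the checker recovers the answer for \emph{all}
$n^2$ pairs of vertices.
\item
For $0\le\theta<1/3$, every negative instance has a certificate of
$\Ot(n^{2-\theta})$ bits that is checked in time
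$n^{\omega+3\theta(3-\omega)+o(1)}$ (Theorem~\ref{th:no}).
The case $\theta=0$ is the deterministic bound of~\cite{CMS22}.
\end{itemize}
The first certificate is a rough forecast of the saturation. The checker uses it
to tabulate in advance, by fast matrix multiplication, a few candidates for the
outcome of each step. It then runs the saturation itself. A wrong forecast can
waste time but cannot cause a wrong answer.

The natural goal beyond this is to do without the certificate. Here we give
\textbf{a deterministic algorithm with running time
$n^3/2^{\Omega(\sqrt{\log n})}$} (Theorem~\ref{th:alg}). A truly subcubic
algorithm remains open. Theorem~\ref{th:barrier} identifies an obstacle to
obtaining one, or even to reaching certificates of size $n^{1+o(1)}$, by our
method.

\paragraph*{Related work.}
Bringmann, Gr{\o}nlund, K\"unnemann, and Larsen~\cite{BGKL24} derived a cubic
lower bound for CFL reachability from their NFA Acceptance hypothesis.
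Jin~\cite{Jin26} has refuted that hypothesis and lists a polynomial speedup for
CFL reachability as a next step. His algorithm is the closest precursor of
Theorem~\ref{th:main}, and we take a key idea from it: once a small sample of the
future computation is known, the remaining witnesses are few and can be
tabulated in a batch. Jin has fixed transition matrices and learns the sample by
backward search. In our setting the sample comes from the certificate, and both
factors of each product are unknown and grow during the computation.
Chistikov and Rino~\cite{CR26} give certificates for the intersection of NFA.
Balasubramanian and Majumdar~\cite{BM26} prove an almost quadratic lower bound
for pushdown reachability on multitape Turing machines.

Describing a superset of an unknown set by a small fingerprint goes back to
Kleitman and Winston~\cite{KW82} and is the basis of the container
method~\cite{BMS15,ST15}. Lemma~\ref{l:container} is a weak container lemma for
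triangles that can be decoded quickly. Cutting each row into a few buckets, as
our levels do, is the device behind Matou\v{s}ek's dominance
product~\cite{Mat91}. Theorem~\ref{th:alg} builds on the algorithm of Larsen and
Williams~\cite{LW17} for online matrix--vector multiplication (OMv)~\cite{HKNS15}.
Their algorithm is randomized, has a fixed matrix, and receives whole vectors.
Saturation changes the matrix and reveals vectors one entry at a time.

\section{Context-free reachability and online unions}
\label{s:pre}

Fix a grammar with axiom $S$ and productions of the forms $A\to BC$, $A\to a$,
and $A\to\eps$. Every CFL, including the Dyck-2 language, has such a grammar.
Let the vertex set be $[n]=\{1,\dots,n\}$. A \emph{fact} $(A,u,v)$ is \emph{true}
if $A$ derives the label of some walk from $u$ to $v$. The \emph{initial} facts
are $(A,u,v)$ for each production $A\to a$ and $a$-labelled edge $(u,v)$, and
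$(A,u,u)$ for each production $A\to\eps$. The true facts form the least set that
contains the initial facts and is closed under the rules
\begin{equation}
\label{eq:rule}
(B,u,v)\wedge(C,v,w)\ \Longrightarrow\ (A,u,w)
\qquad\text{for each production } A\to BC.
\end{equation}
We have a \emph{yes-instance} if $(S,s,t)$ is true, and a \emph{no-instance}
otherwise.

\begin{definition}
Yes-instances have \emph{certificates of size $L(n)$ and time $T(n)$} if some
deterministic checker running in time $T(n)$ accepts every yes-instance with
some string of at most $L(n)$ bits (\emph{completeness}) and rejects every
no-instance with every string (\emph{soundness}). Certificates for no-instances
are defined symmetrically.
\end{definition}

We work on a RAM with $O(\log n)$-bit words and assume that $n$ is large.
The notation $\Ot$ hides powers of $\log n$, and time $n^{c+o(1)}$ means time
$O(n^{c+\eps})$ for every fixed $\eps>0$. We write $\MM(a,b,c)\ge ac$ for the
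time to multiply an $a\times b$ by a $b\times c$ matrix with $O(\log n)$-bit
integer entries. Thus $\MM(n,n,n)=n^{\omega+o(1)}$. Le~Gall~\cite{LG12} proved
that $\MM(n,n^{0.3},n)=n^{2+o(1)}$.

As in~\cite{Ryt85,Cha08}, we view saturation as a sequence of operations on sets.

\begin{definition}
The \emph{online union} problem concerns \emph{receivers} $X_1,\dots,X_n$ and
\emph{suppliers} $Y_1,\dots,Y_n$. These are subsets of $[n]$, initially empty.
The operation $\ins(k,j)$ adds $j$ to $Y_k$. The operation $\mrg(i,k)$ replaces
$X_i$ with $X_i\cup Y_k$ and returns the new elements in increasing order. Each
operation must be answered before the next is revealed, and no operation occurs
twice with the same arguments.
\end{definition}

\begin{lemma}
\label{l:sat}
All true facts can be computed with $O(1)$ instances of the online union problem
and $O(n^2)$ additional time. The sequences of operations depend only on the
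input graph.
\end{lemma}

\begin{proof}
Keep a queue of facts, starting with the initial ones; no fact is queued twice.
Each production $A\to BC$ gets two instances. Removing a fact from the queue
triggers the following operations, with all insertions done before the merges:
\[
\begin{array}{l|ll}
\text{fact} & \text{first instance} & \text{second instance}\\ \hline
(B,u,v) & \mrg(u,v) & \ins(v,u)\\
(C,v,w) & \ins(v,w) & \mrg(w,v)
\end{array}
\]
If $\mrg(u,v)$ in the first instance returns $w$, or $\mrg(w,v)$ in the second
returns $u$, we queue $(A,u,w)$. All queued facts are true by
rule~\eqref{eq:rule}. Conversely, suppose both premises of the rule are
processed. The later one triggers a merge whose supplier already records the
other, so the conclusion is queued then or was queued before. Each instance
receives at most $2n^2$ operations and returns at most $n^2$ elements.
\end{proof}

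For $0$--$1$ matrices $P$ and $Q$, a \emph{witness} for a pair $(a,b)$ is an
index $j$ with $P_{aj}=Q_{jb}=1$. The next lemma is the usual isolation argument
for listing witnesses~\cite{Sei95,GKL09}, with the random choices supplied from
outside. We prove it in Appendix~\ref{app:list}.

\begin{lemma}
\label{l:list}
Let $P$ have $n$ columns and at most $2n$ rows, let $Q$ have $n$ rows and at most
$2n$ columns, and let $1\le d\le n$. Given an auxiliary string of $O(n\log^2n)$
bits, a deterministic algorithm with running time
$\Ot(d\cdot\MM(n,\lceil n/d\rceil,n))$ \emph{resolves} some of the pairs, that
is, outputs their complete lists of witnesses. For some auxiliary string, it
resolves every pair that has at most $d$ witnesses.
\end{lemma}

\section{Short certificates for reachability and non-reachability}

\subsection{Certificates for all instances: forecasts}
\label{s:forecast}

Our starting point is that, for \emph{arbitrary} sets $I$ and $O$,
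\begin{equation}
\label{eq:three}
Y_k\setminus X_i\ \subseteq\ (Y_k\setminus O)\ \cup\ (O\setminus I)\ \cup\
(I\setminus X_i).
\end{equation}
The certificate will describe sets $I$ and $O$ that make all three terms small
on average. The first and last terms are easy to maintain. The middle term
depends only on the certificate, so it can be computed in advance.

Fix an integer $g$ with $2\le g\le n^{1/4}$, and put $m=\lceil n/g\rceil$ and
$d=\lceil n/g^2\rceil$. The \emph{level} of a set $Z\subseteq[n]$ is
$\lfloor|Z|/m\rfloor\in\{0,\dots,g\}$. The \emph{stage} of a receiver or supplier
is the pair consisting of its index and its current level. An operation that
changes a level is a \emph{jump}. At most $ng$ merges and at most $ng$ insertions
are jumps. The other merges are \emph{regular}. A new \emph{window} begins after
every $n$th jump, so there are at most $2g+1$ windows. In one window, at most
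$2n$ receiver stages and at most $2n$ supplier stages occur. A \emph{scale} is an
integer $h$ with $0\le h\le\lceil\log_2n\rceil$.

\begin{definition}
\label{d:forecast}
A \emph{forecast} consists of:
\begin{enumerate}[(a)]
\item a set $R\subseteq[n]$ with $|R|\le3g^3$ and, for each $k\in R$, a list of
distinct elements of $[n]$;
\item for each $(i,k)\in[n]\times R$, either nothing or a pair of levels;
\item for each supplier stage $v$ and scale $h$, a set $F_{v,h}$ of at most $g^2$
receiver stages;
\item for each window, at most $2n$ receiver stages, at most $2n$ supplier
stages, and one auxiliary string for Lemma~\ref{l:list} per scale.
\end{enumerate}
For a receiver stage $u=(i,a)$, let $I_u$ be the union of the first $bm$ elements
of list $k$, taken over all $k\in R$ such that (b) assigns to $(i,k)$ a pair
$(a',b)$ with $a'\le a$. Let $O_{v,h}=\bigcap_{u\in F_{v,h}}I_u$, where the empty
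intersection is $[n]$.
\end{definition}

\begin{proposition}
\label{p:size}
A forecast has $\Ot(ng^3)$ bits. All sets $I_u$ and $O_{v,h}$ can be computed
from it in time $\Ot(n^2g^3)$.
\end{proposition}

\begin{proof}
Parts (a)--(c) have $\Ot(ng^3)$ bits and part (d) has $\Ot(ng)$. For each $i$,
build the sets $I_{(i,a)}$ in order of increasing $a$, reading each list at most
once. Each of the $\Ot(ng)$ sets $O_{v,h}$ takes time $O(ng^2)$.
\end{proof}

\begin{theorem}
\label{th:forecast}
There is a deterministic algorithm for the online union problem that reads a
forecast before the first operation and has the following properties:
\begin{itemize}
\item With every forecast, it runs in total time $\Ot((n/g)\cdot\MM(n,g^2,n))$.
It may abort, but every answer it gives is correct.
\item For every sequence of operations, there is a forecast with which it does
not abort.
\end{itemize}
\end{theorem}

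\begin{proof}
We describe the algorithm and then prove the two assertions.

\paragraph*{Algorithm.}
Compute the sets $I_u$ and $O_{v,h}$. At the start of each window, apply
Lemma~\ref{l:list} once per scale $h$, with threshold $d$. The rows of the first
matrix are the sets $O_{v,h}$ and the columns of the second are the sets
$[n]\setminus I_u$, for the stages that part~(d) names for this window. The
witnesses for $(v,u)$ are then the elements of $O_{v,h}\setminus I_u$.

Store $X_i$ and $Y_k$ as bit arrays. For each receiver $i$, with current stage
$u$, keep $I_u\setminus X_i$ as a linked list. For each supplier $k$, with
current stage $v$, keep $Y_k\setminus O_{v,h}$ as a linked list for every $h$.
The lists of a set are rebuilt when it jumps.

To perform $\mrg(i,k)$ at stages $u$ and $v$, consider the scales $h$ for which
$O_{v,h}\setminus I_u$ has been resolved in this window. Choose the one that
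minimizes
\begin{equation}
\label{eq:cost}
|Y_k\setminus O_{v,h}|+|O_{v,h}\setminus I_u|+|I_u\setminus X_i|,
\end{equation}
and \emph{test} every element of these three lists for membership in
$Y_k\setminus X_i$. If there is no such scale, or if the sum exceeds $n$, test
all elements of $[n]$ instead. Abort once the total number of tests exceeds
$13n^3/g$.

\paragraph*{Soundness and running time.}
The answers are correct by~\eqref{eq:three}. Since $\lceil n/d\rceil\le g^2$, the
$\Ot(g)$ applications of Lemma~\ref{l:list} cost $\Ot(gd\cdot\MM(n,g^2,n))$,
which is within the claimed bound. Decoding costs $\Ot(n^2g^3)=\Ot(n^3/g)$, and
the tests cost $O(n^3/g)$. Rebuilding lists at jumps costs $\Ot(n^2g)$. All other
work, including sorting the answers, costs $\Ot(n^2)$.

\paragraph*{Completeness.}
Fix the sequence of operations. The \emph{type} of a merge is the pair $(u,v)$ of
stages of its receiver and supplier just before it. For a stage $v=(k,b)$ that
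occurs, let $Y^v$ consist of the first $bm$ elements inserted into $Y_k$. For a
stage $u=(i,a)$ that occurs, let $X^u$ be the last value that $X_i$ takes at
level $a$. Just before a merge of type $(u,v)$ we have
\begin{equation}
\label{eq:levels}
|Y_k\setminus Y^v|<m\qquad\text{and}\qquad|X^u\setminus X_i|<m.
\end{equation}

We first choose parts (a) and (b). Given $R$, let list $k$ enumerate the final
$Y_k$ in order of insertion. Assign $(a,b)$ to $(i,k)$ exactly when $\mrg(i,k)$
occurs, is regular, and has type $((i,a),(k,b))$. After such a merge, $X_i$
contains $Y^{(k,b)}$ and still has level $a$. As $X_i$ only grows,
\begin{equation}
\label{eq:inner}
I_u\subseteq X^u\qquad\text{for every stage $u$ that occurs.}
\end{equation}

Define the \emph{deficit} of a regular merge of type $(u,v)$ as
$|Y^v\setminus I_u|$. Put each $k$ into $R$ independently with probability
$\rho=g^3/n$. Fix $i,j\in[n]$ and consider, in order of time, the regular merges
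into $X_i$ whose type $(u,v)$ satisfies $j\in Y^v$. Their suppliers
$k_1,k_2,\dots$ are distinct, and their receiver levels do not decrease. Hence
$j$ counts towards the deficit of the $r$th of them only if none of
$k_1,\dots,k_r$ is in $R$. The expected contribution of $(i,j)$ to the total
deficit is therefore at most $\sum_{r\ge1}(1-\rho)^r\le n/g^3$. By Markov's
inequality, we can fix $R$ so that
\begin{equation}
\label{eq:deficit}
|R|\le3g^3\qquad\text{and the total deficit is at most }3n^3/g^3.
\end{equation}

We choose part (c) greedily. For each $v$ and $h$, start with
$F_{v,h}=\emptyset$. While some regular merge of type $(u,v)$ has deficit at most
$2^h$ and satisfies $|O_{v,h}\setminus I_u|>d$, add $u$ to $F_{v,h}$. Each step
removes more than $n/g^2$ elements from $O_{v,h}$, so there are fewer than $g^2$
steps. Each step removes at most $2^h$ elements of $Y^v$. At the end, every
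regular merge of type $(u,v)$ with deficit at most $2^h$ satisfies
\begin{equation}
\label{eq:outer}
|O_{v,h}\setminus I_u|\le d\qquad\text{and}\qquad|Y^v\setminus O_{v,h}|\le g^22^h.
\end{equation}
In part (d), name the stages that occur in each window, and give auxiliary
strings that resolve all pairs with at most $d$ witnesses.

Now take a regular merge with deficit $e$, and let $h$ be the least scale with
$2^h\ge e$. Then $2^h\le2e+1$. By~\eqref{eq:outer}, the middle list
in~\eqref{eq:cost} is resolved at this scale. By \eqref{eq:levels},
\eqref{eq:inner}, and \eqref{eq:outer}, the merge makes at most
\[
\bigl(m+g^2(2e+1)\bigr)+d+m\ \le\ 6n/g+2g^2e
\]
tests; here we used $m\le2n/g$ and $d,g^2\le n/g$. By~\eqref{eq:deficit}, the at
most $n^2$ regular merges make at most $12n^3/g$ tests in total. The other merges
make at most $ng\cdot n\le n^3/g$ tests. So the algorithm does not abort.
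\end{proof}

\begin{theorem}
\label{th:main}
For every fixed CFL and every $0<\alpha\le0.45$, both yes-instances and
no-instances have certificates of size $\Ot(n^{1+\alpha})$ and time
$n^{3-\alpha/3+o(1)}$. Whenever the checker accepts, it has computed all true
facts.
\end{theorem}

\begin{proof}
Let $g=\lfloor n^{\alpha/3}\rfloor$, so that $g^2\le n^{0.3}$ and
$\MM(n,g^2,n)=n^{2+o(1)}$. The certificate consists of one forecast for each
instance in Lemma~\ref{l:sat}. The checker runs that saturation with the
algorithm of Theorem~\ref{th:forecast}, and rejects if a forecast is malformed or
an instance aborts. Otherwise it has computed exactly the true facts, and it
looks up $(S,s,t)$. The sequences of operations do not depend on the forecasts,
so good forecasts for all instances exist simultaneously.
\end{proof}

\begin{remark}
The restriction on $\alpha$ comes from rectangular matrix multiplication.
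Uzna\'nski's recent bound~\cite{Uzn26} gives $\MM(n,n^{1/2},n)=n^{2+o(1)}$, and
with it the same proof covers all $\alpha\le3/4$.
\end{remark}

\subsection{Certificates for no-instances: compressed invariants}

To certify a no-instance, the checker need not derive facts in a legitimate
order. It may assume some of them, as long as it ends with a closed set that
avoids $(S,s,t)$. This freedom lets us approach the running time $n^\omega$.

For $n\times n$ matrices $P,Q,Z$ with entries $0$ and $1$, the trace $\tr(PQZ)$
counts the triangles of a tripartite graph. We first show that one side of this
graph can be enlarged to a compressible one without creating too many triangles.
Inequalities between matrices are entrywise.

\begin{lemma}
\label{l:container}
Let $g\le n$ and $w$ be positive integers, and suppose $\tr(PQZ)\le wn^2$. There
is a $0$--$1$ matrix $\widehat P\ge P$ with $\tr(\widehat PQZ)\le20gwn^2$ that
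can be computed in time $O(\MM(n,n,n))$ from a description of $\Ot(n^2/g)$ bits.
\end{lemma}

\begin{proof}
Put each $j\in[n]$ into a set $J$ independently with probability $1/g$. Let
\[
c_{ik}=\sum_{j\in[n]}Q_{kj}Z_{ji},\qquad c'_{ik}=\sum_{j\in J}Q_{kj}Z_{ji}.
\]
Set $\widehat P_{ik}=1$ if $c'_{ik}\le w$ or $P_{ik}=1$. Call $(i,k)$
\emph{exceptional} if $P_{ik}=1$ and $c'_{ik}>w$. The description consists of
$w$, the columns of $Q$ and rows of $Z$ indexed by $J$, and the exceptional
pairs. One matrix product recovers $\widehat P$ from it.

The expected size of $J$ is $n/g$. The expected number of exceptional pairs is at
most $\sum_{i,k}P_{ik}c_{ik}/(gw)\le n^2/g$. Next, every pair satisfies
$c_{ik}\Pr[c'_{ik}\le w]\le4gw$. This is clear if $c_{ik}\le2gw$. Otherwise
$c'_{ik}$ has mean $c_{ik}/g>2w$ and variance at most its mean, so Chebyshev's
inequality gives $\Pr[c'_{ik}\le w]\le4g/c_{ik}$. Thus the expectation of
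$\tr(\widehat PQZ)$ is at most $wn^2+4gwn^2\le5gwn^2$. By Markov's inequality,
for some $J$ all three quantities are within four times these bounds.
\end{proof}

\begin{theorem}
\label{th:no}
For every fixed CFL and every $0\le\theta<1/3$, no-instances have certificates of
size $\Ot(n^{2-\theta})$ and time $n^{\omega+3\theta(3-\omega)+o(1)}$.
\end{theorem}

\begin{proof}
Let $g=\lceil n^\theta\rceil$ and $d=400g^3\le n$. Let $M_A$ be the $0$--$1$
matrix of the true facts $(A,\cdot,\cdot)$.

\paragraph*{Certificate.}
For each production $A\to BC$, put $P=M_B$, $Q=M_C$, and $Z_{ji}=1-(M_A)_{ij}$.
Then $\tr(PQZ)=0$. Apply Lemma~\ref{l:container} to $(P,Q,Z)$ with $w=1$, and
then to $(Q,Z,\widehat P)$ with $w=20g$. This yields $\widehat P\ge P$ and
$\widehat Q\ge Q$ with $\tr(\widehat P\widehat QZ)\le400g^2n^2$. Call a pair
$(i,j)$ \emph{crowded} if $(\widehat P\widehat Q)_{ij}>d$. At most $n^2/g$
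crowded pairs have $(M_A)_{ij}=0$. The certificate lists these pairs, describes
$\widehat P$ and $\widehat Q$, and gives a good auxiliary string for
Lemma~\ref{l:list} applied to $\widehat P$, $\widehat Q$, and $d$.

\paragraph*{Verification algorithm.}
The checker assumes the initial facts. For each production $A\to BC$, it also
assumes $(A,i,j)$ for every crowded pair that is not listed. For each resolved
pair $(i,j)$ and each of its witnesses $k$, it creates the Horn clause
$(B,i,k)\wedge(C,k,j)\Rightarr(A,i,j)$. It closes the assumptions under these
clauses by unit propagation, in time linear in their number. Finally, with one
matrix product per production, it verifies that the resulting set is closed
under~\eqref{eq:rule}. It accepts if the set is closed and avoids $(S,s,t)$.

The cost is dominated by Lemma~\ref{l:list}. Cutting the products into square
blocks gives
\[
d\cdot\MM(n,\lceil n/d\rceil,n)\le d^3(n/d)^\omega n^{o(1)}
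= n^{\omega+3\theta(3-\omega)+o(1)}.
\]

\paragraph*{Soundness.}
A closed set containing the initial facts contains all true facts.

\paragraph*{Completeness.}
With the certificate above, all assumptions are true and all clauses are
instances of~\eqref{eq:rule}. So the checker derives only true facts. It derives
all of them, by induction on derivations. Indeed, suppose $(A,i,j)$ follows from
the true facts $(B,i,k)$ and $(C,k,j)$. If $(i,j)$ is crowded for this
production, then it is not listed, and $(A,i,j)$ is assumed. Otherwise $(i,j)$ is
resolved, $k$ is one of its witnesses, and the required clause is present.
\end{proof}

With the recently announced bound $\omega\le9/4$~\cite{Ope26}, the exponent of
the time in Theorem~\ref{th:no} is at most $\frac94(1+\theta)$.

\section{Reachability without a certificate}
\label{s:alg}

We now answer online unions with no forecast. In this section
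\[
g=2^{\lfloor c\sqrt{\log_2n}\rfloor},\qquad D=\lceil n/g^6\rceil,\qquad\nu=2ng^6,
\]
where $c>0$ is a sufficiently small constant. Note that $g^{O(1)}=n^{o(1)}$.

We use two known tools. The first is the algorithmic weak regularity lemma. The
cut norm of a matrix is the largest absolute value of the sum of the entries of a
submatrix.

\begin{lemma}[Fox, Lov\'asz, and Zhao~\cite{FLZ19}]
\label{l:flz}
Given $\eta>0$ and a $\nu\times\nu$ matrix $M$ with entries $0$ and $1$, a
deterministic algorithm finds, in time $\nu^2\eta^{-O(1)}$, a linear combination
$M'$ of $\eta^{-O(1)}$ indicator matrices of rectangles such that $M-M'$ has cut
norm at most $\eta\nu^2$.
\end{lemma}

The second is a form of the orthogonal vectors algorithm of Chan and
Williams~\cite{CW21}. Appendix~\ref{app:ov} gives a proof for our parameters.

\begin{lemma}
\label{l:ov}
Let $L=2g^{17}$. Suppose we are given $p\le\nu$ vectors in $\{0,1\}^L$ and at
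most $\lceil n/g^2\rceil$ groups of at most $g^2$ vectors in $\{0,1\}^L$ each. In
deterministic time $\Ot(pn/g^2+n^{1.2})$ we can decide, for each of the $p$
vectors and each group, whether some member of the group shares no~$1$ with that
vector.
\end{lemma}

The next lemma adapts the idea of Larsen and Williams~\cite{LW17} of remembering
sparse rectangles. What matters for us is that the main term of the cost is
proportional to the number of lists returned.

\begin{lemma}
\label{l:small}
There is a deterministic data structure for a family $F_1,F_2,\dots$ of at most
$\nu$ subsets of $[n]$, appended one at a time and never changed, with the
following queries. Given a set $W$ of indices and $V\subseteq[n]$, it returns a
set $U\subseteq W$ and the list $F_u\cap V$ for each $u\in U$, such that
\begin{enumerate}[(i)]
\item $|F_u\cap V|\le4D$ for all $u\in U$, and
\item $|F_u\cap V|>2D$ for all but at most $n/g^7$ indices $u\in W\setminus U$.
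\end{enumerate}
A query takes time $\Ot(|U|\,n/g^2+n^2/g^7)$. All other work takes time
$n^{2+o(1)}$ in total.
\end{lemma}

\begin{proof}
A query first estimates the sizes of the intersections and then lists the small
ones.

\paragraph*{Estimating.}
After every $\lceil n/g^7\rceil$ appends, apply Lemma~\ref{l:flz} with
$\eta=1/(8g^{25})$ to the incidence matrix of the family, padded with zeros. This
costs $n^{2+o(1)}$ in total. On a query, estimate $|F_u\cap V|$ by
$e_u=(M'\mathbf 1_V)_u$, in time $n^{1+o(1)}$ for all $u$ together. For the sets
appended since the last application, compute the exact size instead, in time
$O(n^2/g^7)$.

Summing positive and negative errors separately shows that the absolute errors
add up to at most $2\eta\nu^2=n^2/g^{13}$. So at most $n/g^7$ estimates are wrong
by more than $D$. Let $U_0=\{u\in W:e_u\le3D\}$. We will compute $F_u\cap V$ for
all $u\in U_0$, and let $U$ consist of those $u\in U_0$ for which it has at most
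$4D$ elements. Then (i) and (ii) hold, and $|U_0\setminus U|\le n/g^7$.

\paragraph*{Listing.}
We store a collection of rectangles $U'\times V'$, initially empty, and call a
pair $(u,j)$ \emph{seen} if it lies in one of them. For each $u$ we keep the list
$E_u$ of all $j\in F_u$ such that $(u,j)$ is seen. Give each index $u$ and each
element $j$ a vector that records the rectangles in which it takes part. A pair
is unseen exactly when its two vectors share no~$1$. We show below that there are
never more than $L$ rectangles.

Split $V$ into groups of $g^2$ elements, the last possibly smaller. For each
$u\in U_0$, use Lemma~\ref{l:ov} to mark the groups that contain an element $j$
with $(u,j)$ unseen. Call $u$ \emph{hard} if it has more than $n/g^4$ marked
groups. If $u$ is not hard, obtain $F_u\cap V$ by scanning $E_u$ and the marked
groups. If $u$ is hard, scan all of $V$. Let $U_1$ be the set of hard indices in
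$U$. If $|U_1|>n/g^7$, store the rectangle $U_1\times V$ and add $F_u\cap V$ to
$E_u$ for each $u\in U_1$.

\paragraph*{Running time.}
Whenever an index joins a rectangle, it gains more than $n/g^4$ seen pairs. So it
joins at most $g^4$ rectangles. It follows that $|E_u|\le4Dg^4=O(n/g^2)$, and
that there are at most $\nu g^4/(n/g^7)=L$ rectangles.

An index that is not hard thus costs $\Ot(n/g^2)$, and a hard index costs
$\Ot(n)$. The hard indices that join a rectangle cost $\Ot(\nu g^4n)=n^{2+o(1)}$
over all queries. In any one query, at most $2n/g^7$ hard indices do not join a
rectangle. Adding the cost of Lemma~\ref{l:ov} gives the claimed bound.
\end{proof}

\begin{theorem}
\label{th:alg}
The online union problem can be solved deterministically in total time
$n^3/2^{\Omega(\sqrt{\log n})}$. Hence, for every fixed CFL, all true facts can be
computed deterministically within this time.
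\end{theorem}

\begin{proof}
By Lemma~\ref{l:sat}, it suffices to solve online unions in time $\Ot(n^3/g)$.

\paragraph*{Algorithm.}
Whenever $\lceil n/g\rceil$ further elements have been inserted into a supplier,
they form a new \emph{chunk}. Each supplier has at most $g$ chunks, and they are
disjoint. For each receiver $i$, take a \emph{snapshot} $V_i=[n]\setminus X_i$ at
the start and after each merge that changes $\lfloor|X_i|/D\rfloor$. There are at
most $\nu$ snapshots in all. Between operations, the current snapshot satisfies
$|V_i\cap X_i|<D$.

Keep the chunks in one instance of Lemma~\ref{l:small} and the snapshots in
another. For some pairs of a receiver $i$ and a chunk $C$ we store a list, as
follows.
\begin{itemize}
\item When a snapshot $V_i$ is taken, query the chunk family with $V=V_i$. Let
$W$ consist of the chunks $C$ for which $(i,C)$ has no list yet.
\item When a chunk $C$ is formed, query the snapshot family with $V=C$. Let $W$
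consist of the $n$ current snapshots.
\end{itemize}
Each returned list $C\cap V_i$ is stored for $(i,C)$. It contains
$C\setminus X_i$ from then on, because $X_i$ only grows.

To perform $\mrg(i,k)$, test the elements of $Y_k$ that are not yet in a chunk.
Then, for each chunk $C$ of $Y_k$, test the list of $(i,C)$ if there is one, and
all of $C$ otherwise. This finds all of $Y_k\setminus X_i$.

\paragraph*{Running time.}
There are $O(ng^6)$ queries. Each of the at most $n^2g$ pairs $(i,C)$ receives a
list at most once. So all queries together cost
\[
\Ot\bigl(n^2g\cdot n/g^2+ng^6\cdot n^2/g^7\bigr)=\Ot(n^3/g).
\]
In a merge, the elements outside chunks and the stored lists cost
$O(n/g+gD)=O(n/g)$.

It remains to count the scans of whole chunks, which cost $O(n/g)$ each. A pair
$(i,C)$ causes at most one such scan, since no merge is repeated. Suppose it
causes one while the current snapshot is $V_i$. When the later of $C$ and $V_i$
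was created, a query considered this pair and returned no list. By~(ii), there
are two cases.
\begin{itemize}
\item The pair was one of the at most $n/g^7$ exceptions of that query. This
accounts for $O(n^2/g)$ scans overall.
\item We have $|C\cap V_i|>2D$. Then the scan adds more than $D$ elements to
$X_i$, which happens at most $g^6$ times for each $i$.
\end{itemize}
Both cases are within the time bound.
\end{proof}

\begin{remark}
The saturation of Lemma~\ref{l:sat} can record the two premises of each fact it
queues. These records form a compressed walk, and the set of true facts is an
inductive invariant. So Theorem~\ref{th:alg} also \emph{finds} the certificates
of~\cite{CMS22}, and the checker of Theorem~\ref{th:main} expands a short
certificate into them. Initial facts may be queued at any time, so
Theorem~\ref{th:alg} also bounds the total time of maintaining all true facts
under edge insertions.
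\end{remark}

\section{Complexity implications}

\paragraph*{Pushdown automata.}
The reductions of~\cite{CMS22} turn a pushdown automaton of bit size $N$, or an
input of length $N$ for a fixed two-way nondeterministic pushdown automaton
(2NPDA), into a Dyck-2 reachability instance with $O(N)$ vertices. They take
linear time and preserve the answer to non-emptiness or acceptance. This gives
the following.

\begin{corollary}
Pushdown emptiness and the recognition of each fixed 2NPDA language can be
decided deterministically in time $N^3/2^{\Omega(\sqrt{\log N})}$. For
$0<\alpha\le0.45$, both answers have certificates of size $\Ot(N^{1+\alpha})$ and
time $N^{3-\alpha/3+o(1)}$.
\end{corollary}

\paragraph*{A limit for forecasts.}
If the suppliers hold the columns of a Boolean matrix $M$, then merging the
columns selected by a vector $x$ into an empty receiver computes $Mx$. A truly
subcubic algorithm for online unions would therefore refute the OMv
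conjecture~\cite{HKNS15}. We show that a similar obstacle persists in the
presence of a short auxiliary string, whatever its format.

\begin{theorem}
\label{th:barrier}
Let $0\le\alpha<\delta<1$. Suppose a deterministic algorithm for online unions
reads an auxiliary string of $O(n^{1+\alpha})$ bits and never gives a wrong
answer. Suppose also that, for every sequence of operations, some string makes it
finish in time $O(n^{3-\delta})$. Then, for some $\eps>0$, every $m\times m$
Boolean matrix $M$ has a data structure of size $m^{O(1)}$ from which any Boolean
product $Mx$ can be computed in expected time $O(m^{2-\eps})$.
\end{theorem}

\begin{proof}
We use the weighted majority argument~\cite{LitW94}. Choose $\gamma$ with
$\alpha<\gamma<\delta$, and let $n=\lceil m^{1/(1-\gamma)}\rceil$. Insert
$\lfloor n/m\rfloor$ copies of the columns of $M$ into the suppliers, using
disjoint blocks of $m$ suppliers and $m$ elements. Each pair of a receiver and a
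block is a \emph{slot} in which one product $Mx$ can be computed by merges. There
are $K=\Theta(n^{1+\gamma})$ slots, and we use them in a fixed order.

Let $T=O(n^{3-\delta})$ be the time bound, and let $H=o(K)$ bound the length of
the strings. Run the algorithm with all strings, aborting each run after $T$
steps. A slot is \emph{slow} for a string if its run has aborted by the end of
the slot or spends more than $\tau=10T/K$ steps in it. For any choice of $K$
vectors, some string has at most $K/10$ slow slots.

Give each string the weight $2^{-r}$, where $r$ is its number of slow slots so
far. As long as possible, fill the next slot with a vector that makes it slow for
at least half of the total weight. Each such choice multiplies the total weight
by at most $3/4$. This cannot continue for all $K$ slots, because
$2^{H+1}(3/4)^K<2^{-K/10}$. So we reach a slot in which \emph{every} vector is
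fast for more than half of the weight.

Sample $O(m)$ strings according to their weights at this point. By a Chernoff
bound and a union bound over the $2^m$ vectors, there is a sample in which every
vector is fast for at least a third of the strings. The data structure consists
of the memory contents of the sampled runs. Given $x$, pick one of them at
random, run the merges for at most $\tau$ steps, and undo all writes. Repeat
until a run completes the slot. The expected time is $O(\tau+m)$, and
$\tau=O(n^{2-\delta-\gamma})=O(m^{2-\eps})$ for
$\eps=(\delta-\gamma)/(1-\gamma)$.
\end{proof}

We know of no such data structure. Even with exponential preprocessing, the best
query time we know of is $m^2/2^{\Omega(\sqrt{\log m})}$~\cite{LW17}.

\section{Discussion: how much help is needed?}

For online unions, $\Ot(n^{1+\alpha})$ bits of help save a factor of
$n^{\alpha/3-o(1)}$. Unless the data structure of Theorem~\ref{th:barrier}
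exists, they cannot save more than $n^{\alpha+o(1)}$, and $n^{1+o(1)}$ bits give
no polynomial saving at all. Under that assumption, the exponent~$1$ of the size
is optimal, and the exponent of the saving is optimal up to a factor of~$3$.

This evidence has two limits. The assumption allows unbounded preprocessing, so
it is not the standard OMv conjecture. Also, it concerns online unions and gives
no lower bound for CFL reachability itself, where an algorithm sees the entire
graph in advance.

The main open problem is still a truly subcubic algorithm. Two smaller questions
are whether $\alpha/3$ can be raised to $\alpha$, and whether yes-instances have
truly subquadratic certificates that can be checked in time close to $n^\omega$.
For yes-instances, the quadratic certificates of~\cite{CMS22} remain the fastest
to check.

\appendix

\section{Proof of Lemma~\ref{l:list}}
\label{app:list}

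The auxiliary string consists of $\lceil3\log_2n\rceil+3$ permutations of $[n]$.
Cut each permutation into at most $2d$ consecutive groups of size at most
$z=\lceil n/(2d)\rceil$. For each group $\Gamma$, two matrix products give
\[
\sum_{j\in\Gamma}P_{aj}Q_{jb}\qquad\text{and}\qquad\sum_{j\in\Gamma}j\,P_{aj}Q_{jb}
\]
for all pairs $(a,b)$. If the first sum is $1$, the second is a witness. Adding
the first sums over the groups of one permutation gives the exact number of
witnesses. We declare a pair resolved if we have found that many distinct
witnesses. This is correct for all permutations and takes the stated time.

Fix a pair with at most $d$ witnesses, and one of these witnesses. Under a random
permutation, its group contains another witness with probability at most
$(d-1)(z-1)/(n-1)\le1/2$. So independent random permutations all fail to isolate
it with probability at most $1/(8n^3)$. There are at most $4n^3$ choices of a
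pair and a witness, so a good auxiliary string exists. \qed

\section{Proof of Lemma~\ref{l:ov}}
\label{app:ov}

We follow Chan and Williams~\cite{CW21}, using a small-bias construction
from~\cite{AGHP92}. Let $q$ be the least power of two above $g^2L$, and let
$\Tr\colon\mathbb F_q\to\mathbb F_2$ be the trace. For $z\in\{0,1\}^L$, put
$z(\xi)=\sum_{r=1}^Lz_r\xi^{r-1}$ and
\[
\varphi(z)=\sum_{\xi,\zeta\in\mathbb F_q}(-1)^{\Tr(\zeta z(\xi))}
=q\cdot|\{\xi\in\mathbb F_q:z(\xi)=0\}|.
\]
Then $\varphi(0)=q^2$, and $0\le\varphi(z)<qL$ for $z\ne0$. For a vector $a$ and
a group $\Gamma$, let $\sigma(a,\Gamma)=\sum_{b\in\Gamma}\varphi(a\wedge b)$.
Since $g^2qL<q^2$, we have $\sigma(a,\Gamma)\ge q^2$ exactly when $a\wedge b=0$
for some $b\in\Gamma$. Also $0\le\sigma(a,\Gamma)\le g^2q^2$. So it suffices to
compute $\sigma$ modulo $2^\ell$ for some $\ell=O(\log g)$.

Each summand of $\varphi$ equals $\prod(1-2z_r)$, where $r$ ranges over the
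indices with $\Tr(\zeta\xi^{r-1})=1$. In its expansion, all monomials of degree
at least $\ell$ vanish modulo $2^\ell$. Hence
\[
\sigma(a,\Gamma)\equiv\sum_{T\subseteq[L],\ |T|<\ell}
\Bigl(\lambda_T\prod_{r\in T}a_r\Bigr)
\Bigl(\sum_{b\in\Gamma}\prod_{r\in T}b_r\Bigr)\pmod{2^\ell},
\]
where $\lambda_T$ is $(-2)^{|T|}$ times the number of pairs $(\xi,\zeta)$ with
$\Tr(\zeta\xi^{r-1})=1$ for all $r\in T$. There are at most
$(L+1)^\ell=2^{O(\log^2g)}$ sets $T$, which is at most $n^{0.01}$ if the constant
$c$ is small enough.

All values of $\sigma$ are therefore given by one product of a
$p\times n^{0.01}$ matrix and an $n^{0.01}\times\lceil n/g^2\rceil$ matrix, with
entries reduced modulo $2^\ell$. We can build both in time $O(n^{1.2})$. The
entries of their integer product are below $n$, so we may compute it modulo a
prime between $n$ and $2n$. Coppersmith's algorithm~\cite{Cop82} (see
also~\cite{Wil18}) multiplies an $N\times N^{0.1}$ by an $N^{0.1}\times N$ matrix
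in $\Ot(N^2)$ field operations. Applying it to blocks with
$N=\lceil n^{0.1}\rceil$ takes time
$\Ot((p+N)(n/g^2+N))=\Ot(pn/g^2+n^{1.2})$. \qed

\end{document}
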